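\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)},topsep=2pt,itemsep=2pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\as}{\overset{a.s.}{\longrightarrow}}

\title{One supermartingale for infinite-color urns\\ with dominant colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
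\maketitle

\begin{abstract}
\noindent We give a short proof of the first-order limit theorem of Sariev, Fortini and Petrone for \emph{dominant P\'olya sequences}, that is, urns on a general space of colors whose random reinforcement depends on the color drawn. The proof rests on one observation. If the weights are bounded by $\beta$, then the mass of any set of colors, divided by the mass of the best colors \emph{minus $\beta$}, is a supermartingale once the denominator is positive. This yields both the concentration of the urn near the set $\D$ of dominant colors and the convergence in total variation of the predictive and empirical distributions. It also shows that the limiting probability of drawing a non-dominant color is a constant, zero or one, and that total variation convergence needs no gap in the expected weights, only positive initial mass on $\D$.
\end{abstract}

\section{Introduction}\label{section:intro}

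In the classical P\'olya urn, each draw is returned with one more ball of its color. The proportion of a given color is then a bounded martingale, and so it converges almost surely (a.s.). The same argument applies to the extension by Blackwell and MacQueen \cite{blackwell1973} to a general space of colors. It breaks down when the amount added depends on the color drawn, as it does in models of learning and in response-adaptive clinical trials; see \cite{pemantle2007} for a survey.

We consider such an urn on a general space $\X$. Its initial composition is $\theta\nu$, where $\theta>0$ and $\nu$ is a probability measure. At time $n$ a color $X_n$ is drawn and receives a random weight $W_n\in[0,\beta]$, whose mean $w(X_n)$ depends on that color. The composition after $n$ draws and its total mass are
\begin{equation}\label{eq:urn}
N_n(\cdot)=\theta\nu(\cdot)+\sum_{i=1}^nW_i\delta_{X_i}(\cdot),\qquad N_n=N_n(\X).
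\end{equation}
The objects of interest are the predictive distribution $P_n$, from which $X_{n+1}$ is drawn, and the empirical distribution $\hat P_n$:
$$P_n(\cdot)=\frac{N_n(\cdot)}{N_n},\qquad \hat P_n(\cdot)=\frac1n\sum_{i=1}^n\delta_{X_i}(\cdot).$$

With finitely many colors this is the randomly reinforced urn, in which the colors of largest expected weight take over; see \cite{beggs2005,berti2010,may2009,muliere2006,zhang2008}. Sariev, Fortini and Petrone \cite[Theorem 3.3]{sariev2023} proved the corresponding theorem for a general space of colors. (We use the numbering of the arXiv version.) Their proof, the only one of the full statement known to us, has three stages. Constant $w$ is treated through negative moments of $N_n$ and the construction of a random measure from set-wise limits. Strictly increasing $w$ on $[0,1]$ is treated through ratios of fractional powers of masses and a Taylor expansion of a log-ratio. The general case is reduced to these two by relabeling the colors and by observing the process at its visits to the dominant set. Related models have been studied through the continuous-time embedding of Athreya and Karlin \cite{athreya1968}: see \cite{janson2024,zhang2008} for finitely many colors, and \cite{bjornberg2023} for a Chinese restaurant process with weighted tables.

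In this paper, the three stages are replaced by one inequality. If $w\geq a$ on a set $A$ and $w\leq b$ on a set $B$, where $b\leq a$, then
\begin{equation}\label{eq:ratio}
R_n=\frac{N_n(B)}{N_n(A)-\beta}\qquad\text{satisfies}\qquad \E[R_{n+1}\mid\F_n]\leq\Bigl(1-\frac{a-b}{N_n}\Bigr)R_n
\end{equation}
as soon as $N_n(A)>\beta$, where $\F_n$ is the past at time $n$. The sets need not be disjoint. The case $b<a$ shows that inferior colors vanish. The case $b=a=\sup w$ applies to \emph{every} $B$, and gives convergence in total variation. Beyond \eqref{eq:ratio}, we need only the supermartingale convergence theorem and the strong law for bounded martingale differences.

Comparing colors through a ratio of masses is an old idea. Pemantle and Volkov \cite[Section 3]{pemantle1999} use supermartingales in which one of the two masses is raised to a power, and so do \cite{may2009,sariev2023}. The calculation closest to ours is that of Zhang, Hu, Cheung and Chan \cite[Lemmas 4.1 and 4.2]{zhang2008}, who compensate the mass of a color and its reciprocal separately. In all these arguments the convexity of $1/x$ produces an error term, which has to be absorbed in an exponent or shown to be summable. Subtracting $\beta$ removes this term, even when $a=b$. The subtraction has a familiar precedent in the classical urn, where $(N_n-1)/(N_n(A)-1)$ is a martingale if $N_0(A)>1$. Our final step, from the convergence of atoms to convergence in total variation, is Scheff\'e's argument, as in \cite{sariev2023}.

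Section~\ref{section:model} recalls the model. Section~\ref{section:first-order} states the theorem, in a slightly stronger form than the original, and Section~\ref{section:proofs} proves it. The rates and central limit theorems of \cite[Section 4]{sariev2023} are not treated here.

\section{Dominant P\'olya sequences}\label{section:model}

The colors form a complete separable metric space $(\X,d)$ with Borel $\sigma$-algebra $\mathcal{X}$. In \cite{sariev2023}, the weights are $W_n=h(X_n,U_n)$, where $h\geq0$ is measurable and $(U_n)_{n\geq1}$ is an i.i.d.\ sequence, each $U_n$ being sampled independently of $X_n$ and of the past. The expected weight of color $x$ is $w(x)=\E[h(x,U_1)]$. All that we use of this construction is that $(X_n,W_n)_{n\geq1}$ is adapted to a filtration $(\F_n)_{n\geq0}$ such that, for $n\geq0$,
\begin{equation}\label{eq:model}
\mathbb{P}(X_{n+1}\in\cdot\mid\F_n)=P_n(\cdot),\qquad \E[W_{n+1}\mid\F_n\vee\sigma(X_{n+1})]=w(X_{n+1}).
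\end{equation}
The \emph{dominant} colors and their neighborhoods are given by
$$\bar w=\sup_{x\in\X}w(x),\qquad \D=\{x:w(x)=\bar w\},\qquad \D_\delta=\{x:d(x,\D)<\delta\}.$$
Write $\nu_w$ for the law of $w$ under $\nu$. Following \cite{sariev2023}, the process is a \emph{dominant P\'olya sequence} (DPS) if
\begin{equation}\label{eq:conditions}
\begin{aligned}
&0\leq W_n\leq\beta\ \text{ for a constant }\beta>0;\\
&\bar w\in\operatorname{supp}(\nu_w);\\
&\sup_{x\in\D_\delta^c}w(x)<\bar w\ \text{ for all }\delta>0.
\end{aligned}
\end{equation}
The second condition means that $\nu(\{w\geq a\})>0$ for all $a<\bar w$.

Let $\bar w^c$ be the largest point in the support of the law of $w$ under $\nu(\cdot\mid\D^c)$, with $\bar w^c=0$ if $\nu(\D^c)=0$. If $\nu(\D)=0$, that law is $\nu_w$, and so $\bar w^c=\bar w$. Hence
\begin{equation}\label{eq:gap}
\bar w>\bar w^c\quad\Longrightarrow\quad \bar w>0\ \text{ and }\ \nu(\D)>0.
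\end{equation}

\section{First-order convergence}\label{section:first-order}

We write $\|\mu-\mu'\|=\sup_{A\in\mathcal{X}}|\mu(A)-\mu'(A)|$ for the total variation distance.

\begin{theorem}\label{thm:main}
Let $(X_n)_{n\geq1}$ be a DPS. The following hold as $n\to\infty$.
\begin{enumerate}
\item $\frac1n\sum_{i=1}^nW_i\as\bar w$, and $P_n(\D_\delta^c)\as0$ for every $\delta>0$.
\item If $\bar w>0$ and $\nu(\D)>0$, and in particular if $\bar w>\bar w^c$, there is a random probability measure $\tilde P$ on $\X$ such that $\tilde P(\D)=1$ a.s.\ and
$$\|P_n-\tilde P\|\as0,\qquad \|\hat P_n-\tilde P\|\as0.$$
\item $P_n(\D^c)\as\eta$, where $\eta=0$ if $\nu(\D)>0$ and $\eta=1$ if $\nu(\D)=0$.
\end{enumerate}
\end{theorem}

In view of \eqref{eq:gap}, this contains all of \cite[Theorem 3.3]{sariev2023}. There, (ii) and the equality $\eta=0$ are obtained under the gap condition $\bar w>\bar w^c$, and in general $\eta$ is only asserted to be a random variable in $[0,1]$.

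\subsection{Examples}

\begin{example}[Constant expected weight]
If $w\equiv\bar w>0$, then $\D=\X$, and (ii) applies however the law of the weight varies with the color. This is \cite[Proposition 3.1]{sariev2023}. Some reinforcement is necessary: if $\bar w=0$, the $X_n$ are i.i.d.\ with law $\nu$, and $\hat P_n$ has no total variation limit when $\nu$ is diffuse.
\end{example}

\begin{example}[No gap]
Let $\X=[0,1]$, $W_n=X_n$ and $\nu=(1-q)\lambda+q\delta_1$, where $\lambda$ is Lebesgue measure and $0\leq q<1$. Then $\D=\{1\}$ and $\bar w=\bar w^c=1$. By (i), $P_n$ converges weakly to $\delta_1$ a.s. If $q=0$, color $1$ is never drawn, and the convergence is not in total variation. For every $q>0$, however small, (ii) gives $P_n(\{1\})\as1$.
\end{example}

\section{Proofs}\label{section:proofs}

We use two standard facts. First, a non-negative supermartingale $(R_n)$ converges a.s.\ to a finite limit $R_\infty$, with $\E[R_\infty]\leq\inf_n\E[R_n]$. Second, if $(Y_n)$ is adapted and uniformly bounded, then
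\begin{equation}\label{eq:slln}
\E[Y_{n+1}\mid\F_n]\as Y\quad\Longrightarrow\quad\frac1n\sum_{i=1}^nY_i\as Y.
\end{equation}
(Apply Kronecker's lemma to the $L^2$-bounded martingale $\sum_{i\leq n}(Y_i-\E[Y_i\mid\F_{i-1}])/i$.)

A random set $B\subseteq\X$ is \emph{known at time $m$} if $(\omega,x)\mapsto\one_{B(\omega)}(x)$ is $\F_m\otimes\mathcal{X}$-measurable. We shall need only fixed sets, the singletons $\{X_j\}$ with $j\leq m$, and the complement of $S_m=\{X_1,\ldots,X_m\}$. For such $B$ and $n\geq m$, \eqref{eq:model} gives
\begin{equation}\label{eq:drift}
\E[N_{n+1}(B)-N_n(B)\mid\F_n]=\int_Bw\,dP_n.
\end{equation}

\begin{lemma}\label{lemma}
Let $a>0$ be such that $A=\{w\geq a\}$ has $\nu(A)>0$.
\begin{enumerate}
\item $N_n(A)\as\infty$. Thus, the events $G_m=\{N_m(A)\geq\beta+1\}$ increase to an event of probability one.
\item Fix $m$, let $0\leq b\leq a$, and let $B\subseteq\{w\leq b\}$ be known at time $m$. Then
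$$R_n(B)=\frac{N_n(B)}{N_n(A)-\beta}\quad\text{on }G_m,\qquad R_n(B)=0\quad\text{on }G_m^c,$$
defines a non-negative supermartingale for $n\geq m$. If $b<a$, its limit $R_\infty(B)$ is zero a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=N_{n+1}(A)-N_n(A)$. Then $0\leq Z\leq\beta$ and, by \eqref{eq:drift}, $\E[Z\mid\F_n]\geq aN_n(A)/N_n$. For any $v>0$,
\begin{equation}\label{eq:reciprocal}
\frac1{v+Z}=\frac1v\Bigl(1-\frac Z{v+Z}\Bigr)\leq\frac1v\Bigl(1-\frac Z{v+\beta}\Bigr).
\end{equation}
Note also that $N_n\leq\theta+n\beta$ and $\sum_n1/(\theta+n\beta)=\infty$.

(i) Take $v=N_n(A)\geq\theta\nu(A)$ in \eqref{eq:reciprocal}. With $c=a\theta\nu(A)/(\theta\nu(A)+\beta)>0$, we get
$$\E\Bigl[\frac1{N_{n+1}(A)}\Bigm|\F_n\Bigr]\leq\frac1{N_n(A)}\Bigl(1-\frac a{N_n}\,\frac{N_n(A)}{N_n(A)+\beta}\Bigr)\leq\frac1{N_n(A)}\,e^{-c/(\theta+n\beta)}.$$
Hence $\E[1/N_n(A)]\to0$. As $N_n(A)$ is non-decreasing, it tends to infinity a.s.

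(ii) Put $Y=N_{n+1}(B)-N_n(B)\geq0$. By \eqref{eq:drift}, $\E[Y\mid\F_n]\leq bN_n(B)/N_n$. On $G_m$, take instead $v=N_n(A)-\beta\geq1$ in \eqref{eq:reciprocal}, so that $v+\beta=N_n(A)$. Then
$$R_{n+1}(B)=\frac{N_n(B)}{v+Z}+\frac Y{v+Z}\leq R_n(B)\Bigl(1-\frac Z{N_n(A)}\Bigr)+\frac Yv.$$
Since $G_m\in\F_n$ and $0\leq R_n(B)\leq\theta+n\beta$, we may take conditional expectations:
$$\E[R_{n+1}(B)\mid\F_n]\leq R_n(B)\Bigl(1-\frac a{N_n}+\frac b{N_n}\Bigr)\leq R_n(B)\,e^{-(a-b)/(\theta+n\beta)}.$$
This is the supermartingale property. If $b<a$, it also gives $\E[R_n(B)]\to0$, and so $R_\infty(B)=0$ a.s.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem~\ref{thm:main}}}]
If $\bar w=0$, then $\D=\X$ and $W_n=0$ a.s., and there is nothing to prove. Assume $\bar w>0$. In the notation of Lemma~\ref{lemma}, we have $P_n(B)\leq R_n(B)$ on $G_m$, because $N_n(A)-\beta\leq N_n$.

\medskip
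\noindent\emph{Part I.} ($P_n(\D_\delta^c)\as0$, $\frac1n\sum_{i=1}^nW_i\as\bar w$).
Given $0\leq b<\bar w$, apply Lemma~\ref{lemma} with any $a\in(b,\bar w)$ and $B=\{w\leq b\}$. It shows that $P_n(B)\to0$ a.s.\ on each $G_m$, and therefore
\begin{equation}\label{eq:inferior}
P_n(\{w\leq b\})\as0\qquad\text{for every }b\in[0,\bar w).
\end{equation}
By \eqref{eq:conditions}, each $\D_\delta^c$ is contained in one of these sets, so $P_n(\D_\delta^c)\as0$. Moreover,
$$b\,P_n(\{w>b\})\leq\E[W_{n+1}\mid\F_n]\leq\bar w.$$
Letting $n\to\infty$, and then $b\uparrow\bar w$ along a sequence, we obtain $\E[W_{n+1}\mid\F_n]\as\bar w$. Now \eqref{eq:slln} completes the proof of (i).

\medskip
\noindent\emph{Part II.} ($\|P_n-\tilde P\|\as0$, $\|\hat P_n-\tilde P\|\as0$).
Suppose $\nu(\D)>0$, and apply Lemma~\ref{lemma} with $a=b=\bar w$. Then $A=\D$, and every set $B$ known at time $m$ is allowed. On $G_m$, we have
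$$P_n(B)=\frac{R_n(B)}{R_n(\X)},\qquad R_n(\X)\geq1,$$
so $P_n(B)$ converges a.s.\ on $G_m$. Take $B=\{X_j\}$ with $j\leq m$ and let $m\to\infty$. It follows that, with probability one, $p(x)=\lim_nP_n(\{x\})$ exists for every $x$ in the countable set $S=\{X_1,X_2,\ldots\}$.

We claim that $\Delta=1-\sum_{x\in S}p(x)$ is zero a.s. It is the decreasing limit, as $m\to\infty$, of
$$1-\sum_{x\in S_m}p(x)=\lim_nP_n(S_m^c).$$
Thus $0\leq\Delta\one_{G_m}\leq R_\infty(S_m^c)$. All the weight added up to time $m$ lies in $S_m$, so $N_m(S_m^c)\leq\theta$, and the supermartingale property gives
$$\E[\Delta\one_{G_m}]\leq\E[R_m(S_m^c)]\leq\E\Bigl[\frac{\theta}{N_m(\D)-\beta}\,;\,G_m\Bigr].$$
By Lemma~\ref{lemma}(i) and bounded convergence, the left side tends to $\E[\Delta]$ and the right side to zero. This proves the claim.

Hence $\tilde P=\sum_{x\in S}p(x)\delta_x$ is a random probability measure (set $\tilde P=\nu$ on the exceptional null set). For any probability measure $\mu$ on $\X$,
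$$\|\mu-\tilde P\|=\sup_{C\in\mathcal{X}}\bigl(\tilde P(C)-\mu(C)\bigr)\leq\sum_{x\in S}\bigl(p(x)-\mu(\{x\})\bigr)^+,$$
and the terms of this series are dominated by $p(x)$. So any sequence of probability measures whose mass at each $x\in S$ tends to $p(x)$ converges to $\tilde P$ in total variation. This applies to $P_n$ by the definition of $p$. It applies to $\hat P_n$ as well: for each $j$, we get $\hat P_n(\{X_j\})\as p(X_j)$ from \eqref{eq:slln} with $Y_n=\one_{\{n>j,\,X_n=X_j\}}$.

Finally, \eqref{eq:inferior} now gives $\tilde P(\{w\leq b\})=0$ a.s.\ for every $b<\bar w$. Letting $b\uparrow\bar w$ along a sequence, we conclude that $\tilde P(\D)=1$ a.s., which proves (ii).

\medskip
\noindent\emph{Part III.} ($P_n(\D^c)\as\eta$).
If $\nu(\D)>0$, then $P_n(\D^c)\as\tilde P(\D^c)=0$ by Part II. If $\nu(\D)=0$, then $P_0(\D)=0$. Whenever $P_n(\D)=0$ a.s., we have $X_{n+1}\notin\D$ a.s., and so $P_{n+1}(\D)=0$ a.s. By induction, $P_n(\D^c)=1$ a.s.\ for all $n$.
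\end{proof}

\end{document}
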